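\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[The local index conjecture for foliations]{Shokurov's local index conjecture and minimal log discrepancies for foliations}
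\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14B05, 32S65, 37F75}
\keywords{Foliations, local index, minimal log discrepancies, rational singularities}

\begin{document}

\begin{abstract}
We disprove the local index conjecture for foliations, posed by Liu, Meng, and Xie, in each dimension $d\geq 3$ and each rank $1\leq r\leq d-1$. For rank one foliations in any dimension, we prove the ACC for minimal log discrepancies, and we show that the local index conjecture does hold if the minimal log discrepancy is zero or the variety has rational singularities. These positive results need a hypothesis which is automatic if $K_{\Ff}$ is $\Q$-Cartier, the boundary is reduced, or the variety is klt.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\C$.

Our purpose is to settle the following foliated version of a conjecture of Shokurov.

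\begin{conj}[Local index conjecture for foliations, {\cite[Section 5]{LMX24}}]\label{conj:index}
Fix a positive integer $d$, a rational number $a\geq 0$, and a DCC set $\Gamma\subset[0,1]\cap\Q$. Then there is a positive integer $I$ such that $I(K_{\Ff}+B)$ is Cartier at $x$ for every $d$-dimensional foliated germ $(X\ni x,\Ff,B)$ with $B\in\Gamma$ and $\mld(X\ni x,\Ff,B)=a$.
\end{conj}

The conjecture fails from dimension three on, already for canonical foliations without boundary.

\begin{thm}[Failure of the local index conjecture]\label{thm:counter}
Let $d\geq 3$, $1\leq r\leq d-1$, and $n\geq 1$ be integers. There are an lc variety $X$ of dimension $d$, a closed point $x\in X$, and an lc foliation $\Ff$ of rank $r$ on $X$, such that
$$\mld(X\ni x,\Ff)=\min\{r,d-2\}$$
and the Cartier index of $K_{\Ff}$ at $x$ equals $n$. If $r\leq d-2$, then $\Ff$ is canonical.
\end{thm}

In rank one we can locate the cause of the failure and prove a corrected statement. Call a germ $(X\ni x,\Ff,B)$ \emph{admissible} if $B$ is reduced (possibly zero), or if $\bigoplus_{j\geq 0}\Oo_X(-jK_{\Ff})$ is finitely generated near $x$. The second condition holds if $K_{\Ff}$ is $\Q$-Cartier. It also holds if $(X,\Delta)$ is klt for some $\Delta$, since then the section algebra of every Weil divisor is a finitely generated $\Oo_X$-algebra \cite{BCHM10}, \cite[Theorem 92]{Kol08}. For $\Gamma\subset[0,1]$ put
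$$M(\Gamma):=\{0\}\cup\left\{\frac{1-\gamma_1-\dots-\gamma_k}{e}\ \middle|\ k\geq 0,\ \gamma_i\in\Gamma,\ \sum\gamma_i\leq 1,\ e\in\Z_{>0}\right\}.$$

\begin{thm}[ACC for minimal log discrepancies in rank one]\label{thm:acc}
Let $d\geq 2$ and $\Gamma\subset[0,1]$. The non-negative minimal log discrepancies of admissible $d$-dimensional germs $(X\ni x,\Ff,B)$ with $\rk\Ff=1$ and $B\in\Gamma$ form exactly the set $M(\Gamma)$. In particular, they satisfy the ACC if $\Gamma$ satisfies the DCC.
\end{thm}

\begin{thm}[Local index theorem in rank one]\label{thm:index}
Let $d\geq 2$, let $\Gamma\subset[0,1]\cap\Q$ be a DCC set, and let $a\in M(\Gamma)$. Consider the admissible $d$-dimensional germs $(X\ni x,\Ff,B)$ with
$$\rk\Ff=1,\qquad B\in\Gamma,\qquad \mld(X\ni x,\Ff,B)=a.$$
\begin{enumerate}
\item There is a positive integer $I=I(d,a,\Gamma)$ such that $I(K_{\Ff}+B)$ is Cartier at $x$ whenever $a=0$ or $X$ has rational singularities near $x$.
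\item If $a>0$ and $d\geq 3$, then the Cartier index of $K_{\Ff}+B$ is unbounded on the germs with $X$ lc and $K_{\Ff}$ $\Q$-Cartier.
\end{enumerate}
\end{thm}

For $a=0$ and $B=0$ we find the optimal bound, and we also obtain a bound in higher rank. Let $\varphi$ be Euler's function and $N_d:=\operatorname{lcm}\{n\mid\varphi(n)\leq d\}$.

\begin{thm}\label{thm:zero}
Let $d\geq 2$, let $(X\ni x,\Ff)$ be a $d$-dimensional foliated germ with $\mld(X\ni x,\Ff)=0$, and let $n$ be the Cartier index of $K_{\Ff}$ at $x$.
\begin{enumerate}
\item If $\rk\Ff=1$, then $\varphi(n)\leq d-1$. Every $n$ with $\varphi(n)\leq d-1$ occurs.
\item If $\Ff$ becomes locally free on a finite quasi-\'etale cover of $X$, then $n$ divides $N_d$.
\end{enumerate}
\end{thm}

The foliations in Theorem~\ref{thm:counter} also become locally free on a quasi-\'etale cover, so Theorem~\ref{thm:zero}(2) has no analogue for positive minimal log discrepancies.

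The closest earlier results that we know of are the following.
\begin{enumerate}
\item On surfaces, Conjecture~\ref{conj:index} and the description of the set of minimal log discrepancies are due to Liu, Meng, and Xie \cite{LMX24}. The ACC on surfaces was first proved by Chen \cite{Che23}.
\item For $\Ff=TX$ one recovers Shokurov's original question; see \cite{Kaw15} for canonical threefolds.
\item The global counterpart of Conjecture~\ref{conj:index}, where $X$ is projective and $K_{\Ff}+B\equiv 0$, holds in dimension at most three \cite{LLM23,LQ26}.
\end{enumerate}

\begin{rem}
We do not treat non-admissible germs of rank one. We also leave open whether Conjecture~\ref{conj:index} holds in higher rank when $X$ has rational singularities.
\end{rem}

\subsection*{Outline of the argument and use of AI}
Suppose that $\Ff$ has rank one and $K_{\Ff}$ has index $n$. On the index one cover, $\Ff$ is generated by a vector field $v$ which the Galois group rescales by a faithful character.

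If $v$ vanishes at the point over $x$, its eigenvalues generate a $\Z[e^{2\pi i/n}]$-module of rank at most $d-1$ over $\Z$, and this bounds $n$. The technique of bounding such a character through a lattice attached to $v$ appears, for projective varieties, in \cite[Sections 4 and 5]{LQ26}. The relation between log canonicity and non-nilpotence of $v$ is due to McQuillan and Panazzolo \cite{MP13}.

If $v$ does not vanish, the cover is a product $\C\times T$. The minimal log discrepancy then only sees those subgroups of the Galois group which have a fixed point on a resolution of $T$. When $T$ has rational singularities, the Lefschetz formula provides a fixed point for the whole group. When $T$ is a cone over an elliptic curve, the group can act freely by torsion translations, and this gives the counterexamples.

If $K_{\Ff}$ is not $\Q$-Cartier and $B$ is not reduced, we pass to a small modification and prove that its fibre contains exactly one singular point of the foliation. This is modelled on the study of negative invariant curves in \cite{BM16,CS20}.

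This paper was written by an AI system and has not been refereed.

\section{Preliminaries}

Our conventions for pairs are those of \cite{KM98}. Throughout, $d=\dim X\geq 2$.

\begin{defn}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset TX$ stable under the Lie bracket, and $\Oo_X(-K_{\Ff})=\det\Ff$. A \emph{foliated germ} $(X\ni x,\Ff,B)$ consists of $X$ and $\Ff$, a closed point $x$, and an $\R$-divisor $B\geq 0$ with $K_{\Ff}+B$ $\R$-Cartier. We omit $B$ when it is zero. We shrink $X$ freely, so all components of $B$ contain $x$. The notation $B\in\Gamma$ means that their coefficients lie in $\Gamma$.

For a prime divisor $E$ over $X$, put $\epsilon(E)=0$ if $E$ is invariant under the induced foliation and $\epsilon(E)=1$ otherwise. With $a(E,\Ff,B)$ the discrepancy, we set
$$A(E):=a(E,\Ff,B)+\epsilon(E),\qquad \mld(X\ni x,\Ff,B):=\inf\{A(E)\mid E\text{ has centre }x\}.$$
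We call $(X,\Ff,B)$ \emph{lc} if $A(E)\geq 0$ for all $E$, and \emph{canonical} if $a(E,\Ff,B)\geq 0$ for all exceptional $E$.
\end{defn}

\begin{defn}
Let $\nu$ be a divisorial valuation of $K=\C(X)$, that is, a positive multiple of some $\ord_E$. For a non-zero rational $r$-vector field $\theta$ put
$$\deg_\nu\theta:=\inf_{f_1,\dots,f_r\in K^*}\nu\left(\theta\Big(\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_r}{f_r}\Big)\right).$$
Note that $\deg_\nu(h\theta)=\nu(h)+\deg_\nu\theta$ and $\deg_\nu(v_1\wedge\dots\wedge v_r)\geq\sum\deg_\nu v_i$. For a vector field $v$ we have $\nu(vf)\geq\nu(f)+\deg_\nu v$.
\end{defn}

\begin{lem}\label{lem:formula}
Let $(X\ni x,\Ff,B)$ be a foliated germ and $E$ a prime divisor over $X$.
\begin{enumerate}
\item Let $\theta$ be a rational section of $\det\Ff$ and write $B=\ddiv\theta+\sum c_j\ddiv h_j$ with $c_j\in\R$ and $h_j\in K^*$. Then
$$A(E)=-\deg_{\ord_E}\theta-\sum c_j\ord_E h_j.$$
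\item Let $X'\to X$ be finite and quasi-\'etale, and equip $X'$ with the pullbacks of $\Ff$ and $B$. If $E'$ is a divisor over $X'$ lying over $E$ with ramification index $e$, then $A(E')=eA(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Work at the generic point of $E=\{y=0\}$ on a model $Y$. The forms $df/f$ generate $\Omega^1_Y(\log E)$, so $\deg_{\ord_E}\theta$ is the order of $\theta$ as a section of $\wedge^rTY(-\log E)$. If $E$ is invariant, then $\Ff_Y$ is a subbundle of $TY(-\log E)$. If not, $\Ff_Y$ has a basis with $v_1y=1$ and $v_iy=0$ for $i\geq 2$, and $yv_1,v_2,\dots,v_r$ span a subbundle of $TY(-\log E)$. So a generator of $\det\Ff_Y$ has degree $-\epsilon(E)$. Taking $K_{\Ff_Y}=-\ddiv_Y\theta$ gives (1). A basis of logarithmic forms along $E$ pulls back to one along $E'$, so (2) follows from (1).
\end{proof}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] Divisors with centre $x$ are given by Rees valuations of $\mm_x$-primary ideals. These valuations extend to the domain $\widehat\Oo_{X,x}$. The set of such divisors, their log discrepancies, and their inertia groups under a finite group action can be computed after completion.
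\item[(F2)] The restriction of a divisorial valuation to a subfield containing $\C$ is trivial or divisorial. In a Galois extension, the ramification index is the order of the inertia group.
\item[(F3)] Let $\pi\colon X'\to X=X'/G$ be quasi-\'etale, with $G$ finite and fixing a point $x'$ over $x$. If $D$ is a Weil divisor and $\pi^*D$ is Cartier, then the index of $D$ at $x$ is the order of the character of $G$ on the fibre of $\Oo_{X'}(\pi^*D)$ at $x'$. For the index one cover of $D$, the group $G$ is cyclic and this character is faithful \cite[Section 5.2]{KM98}.
\item[(F4)] For rings essentially of finite type over $\C$, a derivation of a domain extends to the normalization \cite{Sei66}, and a derivation preserving an ideal preserves its minimal primes \cite{Sei67}.
\item[(F5)] Let $v$ be a vector field and $z\in\mm_x$ with $vz=1$. Then $T=\{z=0\}$ is normal at $x$, and the flow of $v$ identifies the analytic germ $(X,x)$ with $(\Aa^1\times T,(0,x))$, and $v$ with $\partial_z$.
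\item[(F6)] If $\Gamma\subset[0,1]$ satisfies the DCC, so does the set of its finite sums, and a real number is a sum of positive elements of $\Gamma$ in only finitely many ways.
\end{enumerate}

By (F6), $M(\Gamma)$ satisfies the ACC when $\Gamma$ satisfies the DCC. Indeed, the denominators $e$ are bounded along an increasing sequence of positive elements.

\begin{thm}[\cite{BM16}]\label{thm:BM}
Let $\Gg$ be a rank one foliation on a normal projective variety. If $K_{\Gg}\cdot C<0$ for a general complete intersection curve $C$ of very ample divisors, then $\Gg$ is algebraically integrable.
\end{thm}

\begin{thm}[\cite{BFQ79}]\label{thm:BFQ}
Let $g$ be an automorphism of finite order of a projective scheme $\Phi$. If $g$ has no fixed point, then $\sum_i(-1)^i\operatorname{tr}(g\mid H^i(\Phi,\Oo_\Phi))=0$.
\end{thm}

\section{Preliminaries on derivations}

In this section $(R,\mm)$ is the local ring of a closed point on a normal variety of dimension $d$.

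\begin{lem}\label{lem:flag}
Let $\mm/\mm^2=V_1\supset V_2\supset\dots\supset V_{l+1}=0$ be subspaces. There is a divisorial valuation $\nu$ centred at $\mm$ such that, for every derivation $v$ of $R$ with $v(\mm)\subset\mm$:
\begin{enumerate}
\item if $v(V_j)\subset V_j$ for all $j$, then $\deg_\nu v\geq 0$;
\item if $v(V_j)\subset V_{j+1}$ for all $j$, then $\deg_\nu v>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Lift a basis adapted to the flag to generators $f_i$ of $\mm$. Give $f_i$ the weight $w_i=l+j$ if its class lies in $V_j\setminus V_{j+1}$. Let $\mathfrak a_k$ be the ideal generated by the monomials in the $f_i$ of weight at least $k$. Put $c=0$ in case (1) and $c=1$ in case (2). As $\mm^2\subset\mathfrak a_{2l+2}$, we have $vf_i\in\mathfrak a_{w_i+c}$. Also $v(R)\subset\mm=\mathfrak a_1$. Hence $v(\mathfrak a_k)\subset\mathfrak a_{k+c}$ for all $k$.

Let $\mathcal R$ be the normalization of $\bigoplus_{k\in\Z}\mathfrak a_k\tau^{-k}=R[\tau,f_i\tau^{-w_i}]$. Let $\tilde\nu$ be the valuation of a minimal prime of the proper ideal $\tau\mathcal R$. The derivation $\delta=\tau^{-c}v$, with $\delta\tau=0$, preserves $\mathcal R$ and this prime by (F4). So $\tilde\nu(\delta f)\geq\tilde\nu(f)$ for all $f$.

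Let $\nu$ be the restriction of $\tilde\nu$ to the fraction field of $R$. It does not depend on $v$. Since $\nu(f_i)\geq w_i\tilde\nu(\tau)>0$, it is centred at $\mm$, and it is divisorial by (F2). Finally $\deg_\nu v\geq c\,\tilde\nu(\tau)$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $v$ be a derivation of $R$ with $v(\mm)\subset\mm$, and let $\Lambda\subset\C$ be the additive group generated by its eigenvalues on $\mm/\mm^2$.
\begin{enumerate}
\item $\rk\Lambda\leq d$.
\item Suppose that $\Lambda\neq 0$ and $gvg^{-1}=\zeta v$, where $g$ is a $\C$-automorphism of $R$ and $\zeta$ is a primitive $n$-th root of unity, $n\geq 2$. Then $\varphi(n)\leq\rk\Lambda\leq d-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The semisimple parts of $v$ on the algebras $R/\mm^j$ are compatible derivations. They define a derivation $v_s$ of $\widehat R$, and every eigenvector of $v_s$ in $\mm/\mm^2$ lifts to an eigenvector in $\widehat\mm$. Put $k=\rk\Lambda$. Choose eigenvectors $f_1,\dots,f_k\in\widehat\mm$ whose eigenvalues $\lambda_1,\dots,\lambda_k$ are linearly independent over $\Z$. Fix a $\Z$-valued valuation $\nu$ of the domain $\widehat R$ centred at $\widehat\mm$.

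(1) There is an integer $c$ such that $\nu(f^\alpha)\leq cN$ for all $N$ and all monomials $f^\alpha$ with $0\leq\alpha_j<N$. These monomials are therefore non-zero in $R/\mm^{cN+1}$, and they have distinct eigenvalues. Thus $N^k\leq\dim_{\C}R/\mm^{cN+1}=O(N^d)$.

(2) We have $\zeta\Lambda=\Lambda$, so $\Q\Lambda$ is a non-zero vector space over $\Q(\zeta)$, and $k\geq\varphi(n)$. Since $gv_sg^{-1}=\zeta v_s$, the element $g^jf_1$ has eigenvalue $\zeta^{-j}\lambda_1$. So $h=\prod_{j=0}^{n-1}g^jf_1$ is a non-zero element of $\widehat\mm$ with eigenvalue $0$.

Enlarge $c$ so that $\nu(h^if^\alpha)\leq cN$ for $0\leq i,\alpha_j<N$. For fixed $\alpha$ these elements have distinct valuations, so they are linearly independent in $R/\mm^{cN+1}$. Different $\alpha$ give different eigenvalues. Hence $N^{k+1}=O(N^d)$.
\end{proof}

\section{\texorpdfstring{Rank one: the $\Q$-Gorenstein case}{Rank one: the Q-Gorenstein case}}

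In this section $(X\ni x,\Ff,B)$ is a foliated germ of rank one. If $K_{\Ff}$ is $\Q$-Cartier, we call $x$ \emph{regular} when a generator of the pullback of $\Ff$ to the index one cover of $K_{\Ff}$ is non-zero at the point over $x$. Otherwise we call $x$ \emph{singular}. The index one cover at $x$ is, analytically over each nearby point, a disjoint union of index one covers. So the singular points form a closed set.

\subsection{Singular points}
The same argument handles reduced boundaries, for which $K_{\Ff}$ need not be $\Q$-Cartier.

\begin{prop}\label{prop:singular}
Assume that $\mld(X\ni x,\Ff,B)\geq 0$ and that either
\begin{enumerate}
\item $K_{\Ff}$ is $\Q$-Cartier and $x$ is singular, or
\item $B$ is reduced and non-zero.
\end{enumerate}
Then $\mld(X\ni x,\Ff,B)=0$, and $B=0$ in case \textup{(1)}. In both cases the Cartier index $n$ of $K_{\Ff}+B$ at $x$ satisfies $\varphi(n)\leq d-1$.
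\end{prop}
\begin{proof}
Put $D=0$ in case (1) and $D=B$ in case (2). Let $(X'\ni x',\Ff',D')$ be the index one cover of $K_{\Ff}+D$, and let $v$ be a semi-invariant generator of $\Oo_{X'}(-K_{\Ff'}-D')\subset\Ff'$. It is a derivation of $\Oo_{X',x'}$ and preserves the maximal ideal $\mm$: by definition in case (1), and because it vanishes along $D'$ in case (2).

By Lemmas~\ref{lem:flag}(1) and~\ref{lem:formula}, some divisor with centre $x$ has log discrepancy at most $0$ with respect to $(\Ff,D)$. Since $B-D$ is effective and $\R$-Cartier, we get $B=D$ and $\mld(X\ni x,\Ff,B)=0$. If $v$ were nilpotent on $\mm/\mm^2$, then Lemma~\ref{lem:flag}(2) would give a negative log discrepancy. So $v$ has a non-zero eigenvalue. By (F3), a generator of the Galois group multiplies $v$ by a primitive $n$-th root of unity. If $n\geq 2$ we apply Lemma~\ref{lem:lattice}(2), and if $n=1$ there is nothing to prove.
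\end{proof}

\subsection{Regular points}
Assume that $K_{\Ff}$ has index $n$ and that $x$ is regular. Let $\pi\colon(X'\ni x',\Ff',B')\to(X\ni x,\Ff,B)$ be the index one cover of $K_{\Ff}$, with group $G$. Take a semi-invariant generator $v$ of $\Ff'$ and a semi-invariant $z\in\mm_{x'}$ such that $vz$ is a unit. After dividing $v$ by $vz$, we have $vz=1$. As $dz$ generates $\Oo_{X'}(K_{\Ff'})$, the character $\chi$ of $z$ is faithful.

Put $T=\{z=0\}$ and $S=\widehat\Oo_{T,x'}$. By (F5) we have $G$-equivariantly
$$\widehat\Oo_{X',x'}=S[[z]],\qquad v=\partial_z.$$
By (F1), we may regard divisors with centre $x'$ as divisors over $\Aa^1\times T$. We call $V(\mm_S)\subset\Spec S[[z]]$ \emph{the leaf through $x'$}.

Fix a $G$-equivariant projective resolution $\widetilde T\to T$, with reduced fibre $\Phi$ over $x'$, and define
\begin{equation}\label{eq:e}
e:=\max\{|H|\mid H\subset G\text{ is a subgroup with a fixed point on }\Phi\}.
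\end{equation}

Write $B=\sum\gamma_iB_i$. Suppose that no component of $B'$ contains the leaf through $x'$, and let $\mathfrak p\subset S[[z]]$ be the ideal of a formal branch of $\pi^{-1}B_i$. By Weierstrass preparation, $\mathfrak p$ contains a distinguished polynomial. So $S[[z]]/\mathfrak p$ is finite over $S$, and $S$ injects into it for dimension reasons. As $S$ is normal, $\mathfrak p$ is generated by the minimal polynomial of $z$ over $S$, which is distinguished. Hence the reduced divisor $\pi^*B_i$ is defined by a unique distinguished polynomial $p_i\in S[z]$, of some degree $d_i\geq 1$. By uniqueness, $p_i$ is semi-invariant with character $\chi^{d_i}$. We put
$$b:=\sum d_i\gamma_i.$$

\begin{prop}\label{prop:regular}
We have $\mld(X\ni x,\Ff,B)\geq 0$ if and only if no component of $B'$ contains the leaf through $x'$ and $b\leq 1$. In this case:
\begin{enumerate}
\item $\mld(X\ni x,\Ff,B)=(1-b)/e$;
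\item for a positive integer $m$, the divisor $m(K_{\Ff}+B)$ is Cartier at $x$ if and only if $mB$ is integral and $n$ divides $m(1-b)$;
\item if $X$ has rational singularities near $x$, then $e=n$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent\textbf{Step 1.} We construct divisors of small log discrepancy.

Let $H\subset G$ be a subgroup of order $e$ fixing a point $q\in\Phi$. Let $y_1,\dots,y_{d-1}$ be $H$-semi-invariant local parameters of $\widetilde T$ at $q$. As $\chi$ is faithful, there are arbitrarily large integers $k_j$ such that $y_j/z^{k_j}$ is $H$-invariant. Let $E'$ be the exceptional divisor of the weighted blow-up of $(0,q)\in\Aa^1\times\widetilde T$ with weights $(1,k_1,\dots,k_{d-1})$. Its function field is generated by the $y_j/z^{k_j}$, so its inertia group contains $H$. The degree of $\partial_z$ along $E'$ is $-1$. Therefore
$$A(E')=1-\ord_{E'}B',\qquad \ord_{E'}(\mm_S)\geq\min_j k_j.$$

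Near $x'$, the divisor $B'$ is a positive combination of effective principal divisors. If one of them contains the leaf, then its equation lies in $\mm_SS[[z]]$, and $A(E')<0$ for large $k_j$. Otherwise $\ord_{E'}p_i=d_i$ for large $k_j$, and $A(E')=1-b$. This proves the ``only if'' part. When $b\leq 1$, Lemma~\ref{lem:formula}(2) also gives $\mld(X\ni x,\Ff,B)\leq(1-b)/e$.

\medskip

\noindent\textbf{Step 2.} We prove the opposite inequality, assuming that the $p_i$ exist and $b\leq 1$.

Let $E'$ be any divisor with centre $x'$. Put $\nu=\ord_{E'}$ and $\alpha=-\deg_\nu\partial_z$. Then $\alpha\geq\nu(z)\geq 1$. Each application of $\partial_z$ lowers $\nu$ by at most $\alpha$, and $\partial_z^{d_i}p_i=d_i!$. Thus $\nu(p_i)\leq d_i\alpha$, and
$$A(E')=\alpha-\sum\gamma_i\nu(p_i)\geq(1-b)\alpha\geq 1-b.$$
The inertia group of $E'$ fixes pointwise the centre of $E'$ on $\Aa^1\times\widetilde T$, which lies in $\{0\}\times\Phi$. So it has order at most $e$. By Lemma~\ref{lem:formula}(2), $\mld(X\ni x,\Ff,B)\geq(1-b)/e$. This proves the ``if'' part and (1).

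Steps 1 and 2 also show that $e$ is the largest ramification index of a divisor with centre $x'$. In particular, $e$ does not depend on $\widetilde T$.

\medskip

\noindent\textbf{Step 3.} We prove (2) and (3).

If $mB$ is integral, then $\Oo_{X'}(m(K_{\Ff'}+B'))$ is invertible at $x'$, with formal generator $(dz)^m\prod p_i^{-m\gamma_i}$. This generator has character $\chi^{m(1-b)}$, so (2) follows from (F3).

Suppose that $X$ has rational singularities. The group $G$ acts freely on $\{z\neq 0\}$, so $X'$ has rational singularities there. By the product decomposition (F5), $T$ has rational singularities near $x'$. Choose $\rho\colon\widetilde T\to T$ so that $\Phi$ is a simple normal crossing divisor. For $i>0$, the natural map $H^i(\Phi,\C)\to H^i(\Phi,\Oo_\Phi)$ is surjective by Hodge theory, and it factors through $(R^i\rho_*\Oo^{\mathrm{an}}_{\widetilde T})_{x'}=0$. So $H^i(\Phi,\Oo_\Phi)=0$. As $\Phi$ is connected, the alternating sum in Theorem~\ref{thm:BFQ} equals $1$ for a generator of $G$. This generator therefore has a fixed point on $\Phi$, and $e=n$.
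\end{proof}

\section{\texorpdfstring{Rank one: the non-$\Q$-Gorenstein case}{Rank one: the non-Q-Gorenstein case}}

In this section $(X\ni x,\Ff,B)$ is a rank one germ with $\mld(X\ni x,\Ff,B)\geq 0$. We assume that there is a small projective birational morphism $\rho\colon Y\to X$ from a normal variety, such that $-K_{\Ff_Y}$ is $\Q$-Cartier and $\rho$-ample and the reduced fibre $\Phi=\rho^{-1}(x)$ has positive dimension. If $\bigoplus_{j\geq 0}\Oo_X(-jK_{\Ff})$ is finitely generated and $K_{\Ff}$ is not $\Q$-Cartier at $x$, then its relative Proj is such a morphism \cite[Lemma 6.2]{KM98}.

Let $B_Y$ be the strict transform of $B$. Then $K_{\Ff_Y}+B_Y=\rho^*(K_{\Ff}+B)$. So $B_Y$ is $\rho$-ample, and $\mld(Y\ni y,\Ff_Y,B_Y)\geq 0$ for every closed point $y\in\Phi$. We write $n_y$ for the index of $K_{\Ff_Y}$ at $y$. If $y$ is regular, $b_y$ denotes the number $b$ of Proposition~\ref{prop:regular}.

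\begin{lem}\label{lem:unique}
The fibre $\Phi$ contains exactly one singular point $y_0$. Every other point of $\Phi$ lies on an invariant rational curve $C\subset\Phi$ through $y_0$, and for each such curve
\begin{equation}\label{eq:degree}
\sum_{y\in C\setminus\{y_0\}}\left(1-\frac{1-b_y}{n_y}\right)\in[0,1]\cap\frac{1}{n_{y_0}}\Z.
\end{equation}
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of singular points in $\Phi$. It is closed, and by Proposition~\ref{prop:singular} it is disjoint from the $\rho$-ample divisor $B_Y$. So $\Sigma$ is finite. Fix $N>0$ such that $NK_{\Ff_Y}$ is Cartier. Below, $v$ denotes a semi-invariant generator of the foliation on a local index one cover of $Y$.

\medskip

\noindent\textbf{Step 1.} We show that every irreducible component of $\Phi$ is invariant.

Let $f\in\mm_x$ and let $C\subset\Phi$ be an irreducible curve. We claim that all the functions $v^jf$ vanish on the preimage of $C$. If not, take the least $j$ for which this fails; then $j\geq 1$. For a unit $u$, the function $(uv)^jf-u^jv^jf$ is a combination of the $v^if$ with $i<j$. Hence the local sections $(v^jf)^N\cdot v^{-jN}$ glue to a non-zero section of $\Oo_Y(jNK_{\Ff_Y})|_C$. This contradicts $K_{\Ff_Y}\cdot C<0$.

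The fibre $\Phi$ is connected of positive dimension, so it is a union of curves. Its preimage is therefore the zero set of the $v$-stable ideal generated by all $v^jf$ with $j\geq 0$ and $f\in\mm_x$. Now apply (F4).

\medskip

\noindent\textbf{Step 2.} We show that every irreducible invariant curve $C\subset\Phi$ is rational and has exactly one branch meeting $\Sigma$.

Let $P$ be a point of the normalization $\widetilde C$, lying over $y\in C$. Lift this branch to the index one cover at $y$. Choose a parameter $s$ on the lifted branch such that $t=s^{l}$ is a parameter at $P$; here $l$ divides $n_y$. On the lifted branch, $v$ is a unit times $s^k\partial_s$ for some $k\geq 0$. So the local generator $v^{-N}$ of $\Oo_Y(NK_{\Ff_Y})$ restricts to an $N$-differential on $\widetilde C$ with a pole of order $N\mu_P$ at $P$, where $\mu_P=1+(k-1)/l$. Therefore
\begin{equation}\label{eq:adjunction}
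0>K_{\Ff_Y}\cdot C=2g(\widetilde C)-2+\sum_P\mu_P.
\end{equation}
If $y$ is regular, then near $y$ the curve $C$ is the image of the unique leaf. In this case $k=0$, $l=n_y$, and $\mu_P=1-1/n_y$. If $y\in\Sigma$, then $k\geq 1$ and $\mu_P\geq 1$. So \eqref{eq:adjunction} shows that $\widetilde C\cong\mathbb P^1$ and that at most one $P$ lies over $\Sigma$.

Suppose that $C\cap\Sigma=\emptyset$. By (F5), $C$ is then a compact leaf of a foliation with local charts $(\text{disc}\times T)/\mu_{n_y}$. By \eqref{eq:adjunction}, $C$ is an orbifold curve of positive Euler characteristic. Its orbifold fundamental group, and hence its holonomy group, is finite. By Reeb's local stability theorem, whose proof only uses these product charts, a neighbourhood of $C$ is a union of compact leaves. We may assume that $X$ is affine, so $\rho$ contracts all of them. This is impossible because $\rho$ is birational.

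\medskip

\noindent\textbf{Step 3.} We show that each component $\Phi_1$ of $\Phi$ contains exactly one point of $\Sigma$, and that every leaf in $\Phi_1$ closes up to a curve through this point.

If $\dim\Phi_1=1$, this is Step 2. Otherwise let $\Gg$ be the induced foliation on the normalization of $\Phi_1$. By (F4), $v$ acts on the normalization of each component of the preimage of $\Phi_1$. So $(vf)^N$ is regular for every local regular function $f$ on the normalization of $\Phi_1$. Thus $K_{\Gg}$ is $\Q$-linearly equivalent to the pullback of $K_{\Ff_Y}$ minus an effective divisor. By Theorem~\ref{thm:BM}, $\Gg$ is algebraically integrable.

The closures of the general leaves form an irreducible family. By Step 2 and the finiteness of $\Sigma$, they all pass through one point $y_1\in\Sigma$. By properness of the Chow variety, every point of $\Phi_1$ lies on a limit cycle of this family. Such a cycle is connected and contains $y_1$, and its components are invariant. Distinct invariant curves can only meet in $\Sigma$, and each of them contains a single point of $\Sigma$. Hence every component of the cycle meets $\Sigma$ exactly in $y_1$. This proves the assertion.

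\medskip

\noindent\textbf{Step 4.} We finish the proof.

If two components of $\Phi$ meet, they share either a point of $\Sigma$ or the closure of a leaf. In both cases they contain the same point of $\Sigma$. Since $\Phi$ is connected, $\Sigma=\{y_0\}$.

Let $C\subset\Phi$ be an irreducible invariant curve and $P_0$ the point over $y_0$. As $y_0\notin\operatorname{Supp}B_Y$, we have $B_Y\cdot C=\sum_{y\neq y_0}b_y/n_y$. By \eqref{eq:adjunction} and $(K_{\Ff_Y}+B_Y)\cdot C=0$, the sum in \eqref{eq:degree} equals $2-\mu_{P_0}$. Finally, $1\leq\mu_{P_0}<2$ and $n_{y_0}\mu_{P_0}\in\Z$.
\end{proof}

\begin{prop}\label{prop:small}
In the setting of this section:
\begin{enumerate}
\item $\mld(X\ni x,\Ff,B)=0$;
\item if $B\in\Gamma$ for a DCC set $\Gamma\subset[0,1]$, then the coefficients of $B$ lie in a finite set depending only on $d$ and $\Gamma$;
\item if $mB$ is integral for a positive integer $m$, then $mN_{d-1}(K_{\Ff}+B)$ is Cartier at $x$.
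\end{enumerate}
\end{prop}
\begin{proof}
Proposition~\ref{prop:singular}, applied at $y_0$, gives (1). It also shows that $n_{y_0}$ divides $N_{d-1}$.

(2) Each component of $B_Y$ meets $\Phi$ at a regular point $y$. Apply \eqref{eq:degree} to the invariant curve through $y$. The summands lie in the DCC set $1-M(\Gamma)$, and their sum lies in $[0,1]\cap N_{d-1}^{-1}\Z$. By (F6), the number $c=(1-b_y)/n_y$ lies in a finite set. If $c=0$, then $b_y=1$. If $c>0$, then $n_y\leq 1/c$ and $b_y=1-cn_y$. So $b_y$ lies in a finite set. By (F6) again, so do the coefficients of the components through $y$.

(3) Let $X'\to X$ be the index one cover of $m(K_{\Ff}+B)$, with group $G$ and point $x'$ over $x$. Let $Y'$ be the normalization of $Y$ in $\C(X')$. Then $Y'\to Y$ is quasi-\'etale, and by Lemma~\ref{lem:formula}(2) the morphism $Y'\to X'$ again satisfies the assumptions of this section. By Lemma~\ref{lem:unique}, its fibre over $x'$ has a unique singular point $y_0'$. This point is fixed by $G$ and lies over $y_0$.

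Let $L=\Oo_{X'}(m(K_{\Ff'}+B'))$. The fibre of $L$ at $x'$ is also the fibre at $y_0'$ of its pullback to $Y'$, and $G$ acts faithfully on it. On the other hand, $B_Y=0$ near $y_0$, so $n_{y_0}m(K_{\Ff_Y}+B_Y)$ is Cartier at $y_0$. By (F3), $G$ acts trivially on the $n_{y_0}$-th power of this fibre. So $|G|$ divides $n_{y_0}$.
\end{proof}

\section{Higher rank: the locally free case}

Log canonical locally free foliations are also studied in \cite{LF26}, and we claim no novelty for the reductivity statement in Step 2 below.

\begin{prop}\label{prop:free}
Let $(X\ni x,\Ff)$ be a foliated germ with $\mld(X\ni x,\Ff)=0$. If $\Ff$ becomes locally free on a finite quasi-\'etale cover, then $N_dK_{\Ff}$ is Cartier at $x$.
\end{prop}
\begin{proof}
Pass to a Galois closure $X'$, and replace $X$ by the quotient of $X'$ by the stabilizer $G$ of a point $x'$ over $x$. This quotient is \'etale over $X$ at the image of $x'$. Let $\mm=\mm_{x'}$ and $r=\rk\Ff$, let $\mathfrak F$ be the stalk at $x'$ of the pulled back foliation, and let $\theta$ generate $\wedge^r\mathfrak F$.

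\medskip

\noindent\textbf{Step 1.} We show that every element of $\mathfrak F$ preserves $\mm$.

Otherwise there are $z\in\mm$ and a basis of $\mathfrak F$ with $v_1z=1$ and $v_iz=0$ for $i\geq 2$. Use (F5) and (F1) to pass to $\Aa^1\times T$, where $v_1=\partial_z$. The brackets $[\partial_z,v_i]$ kill $z$, so they are combinations of $v_2,\dots,v_r$. Hence $\partial_z$ multiplies $v_2\wedge\dots\wedge v_r$ by a regular function. It follows that $\theta$ is a unit times $\partial_z\wedge\theta_T$, where $\theta_T$ is the restriction of $v_2\wedge\dots\wedge v_r$ to $T$. For $r=1$ we read this as $\theta_T=1$.

Suppose that $\theta_T$ has positive degree along some divisor $\{y=0\}$ over $T$ with centre $x'$. Then $\theta$ has positive degree along the weighted blow-up of $\{z=y=0\}$ with weights $(1,2)$. This gives a negative log discrepancy, which is excluded.

Now let $\nu=\ord_{E'}$ for any divisor $E'$ with centre $x'$. By (F2) and the previous paragraph, the restriction $\nu_T$ of $\nu$ to $\C(T)$ satisfies $\deg_{\nu_T}\theta_T\leq 0$. Evaluating $\theta$ on $dz/z$ and on logarithmic forms from $T$ gives
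$$\deg_\nu\theta\leq-\nu(z)+\deg_{\nu_T}\theta_T\leq-1.$$
By Lemma~\ref{lem:formula}, $\mld(X\ni x,\Ff)\geq 1/|G|$, a contradiction.

\medskip

\noindent\textbf{Step 2.} We bound the character of $G$ on $\det(\mathfrak F/\mm\mathfrak F)$.

By Step 1, $\mathfrak g=\mathfrak F/\mm\mathfrak F$ is a Lie algebra of dimension $r$ acting on $\mm/\mm^2$. Apply Lemma~\ref{lem:flag} to a composition series of this representation. If a non-zero element of $\mathfrak g$ acted trivially on all the factors, we could lift it to a member of a basis of $\mathfrak F$ and obtain $\deg_\nu\theta>0$. So the sum of the factors is a faithful semisimple representation. Hence $\mathfrak g=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ the centre and $\mathfrak s$ semisimple, and the weights of $\mathfrak z$ on $\mm/\mm^2$ span $\mathfrak z^\vee$.

Let $\Lambda\subset\mathfrak z^\vee$ be the group generated by these weights. It is $G$-stable. Evaluation at a very general element of $\mathfrak z$ is injective on $\Lambda$, so $\rk\Lambda\leq d$ by Lemma~\ref{lem:lattice}(1). Since $\mathfrak z^\vee$ is a quotient of $\Lambda\otimes\C$, the eigenvalues of any $g\in G$ on $\mathfrak z$ are roots of unity of degree at most $d$ over $\Q$. Moreover, $g$ preserves the Killing form of $\mathfrak s$, so $\det(g|_{\mathfrak s})=\pm 1$. As $N_d$ is even, $\det(g|_{\mathfrak g})^{N_d}=1$. We conclude by (F3).
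\end{proof}

\section{Examples}

\begin{ex}[Cones over elliptic curves]\label{ex:cone}
Let $d\geq 3$, let $e$ be a divisor of $n$, and let $G$ be cyclic of order $n$ with a faithful character $\chi$. Let $G$ act on an elliptic curve $Z$ by translations, with kernel $H$ of order $e$. Pull back an ample line bundle from $Z/G$ and twist its natural linearization by $\chi$. Call the result $L$, and put
$$T_0=\Spec\bigoplus_{k\geq 0}H^0(Z,L^k).$$
This is a simple elliptic singularity, so it is normal, Gorenstein, and lc. It is resolved by the total space $\widetilde T_0$ of $L^{-1}$. The subgroup $H$ acts faithfully on the fibres of $\widetilde T_0\to Z$ and fixes the zero section. The elements of $G\setminus H$ have no fixed point on $\widetilde T_0$. In particular, $G$ acts faithfully on $T_0$.

Let
$$X'=\Aa^1_z\times T_0\times\Aa^{d-3}_u,\qquad X=X'/G,$$
where $G$ acts on $z$ by $\chi$ and fixes $u_1,\dots,u_{d-3}$. Let $x'=(0,\text{vertex},0)$, with image $x\in X$. The fixed locus of each non-trivial element has codimension at least two. So $X'\to X$ is quasi-\'etale and $X$ is lc.
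\end{ex}

\begin{ex}[Toric germs]\label{ex:toric}
Let $\varphi(n)\leq d-1$. We define a normal affine variety $U$ of dimension $\varphi(n)+1$, a vector field $v$, and an automorphism $g$ of order $n$.

For $n=1$, take $U=\Aa^2_{s,t}$ and $v=s\partial_s-t\partial_t$. For $n=2$, take $U=\{st=w^2\}$, the same $v$, and $g(s,t,w)=(t,s,-w)$, which fixes only the origin.

For $n\geq 3$, let $\zeta=e^{2\pi i/n}$. Let $U$ be the toric variety of the cone spanned by the vectors $(\zeta^j,1)$ in the lattice $\Z[\zeta]\oplus\Z$. Let $g$ be induced by $(\lambda,k)\mapsto(\zeta\lambda,k)$, and let $v$ be a $\zeta$-eigenvector of $g$ in the Lie algebra of the torus. Since $v$ is not proportional to a ray, it does not vanish along a divisor. A non-trivial power of $g$ preserves no toric divisor, and its fixed locus in the torus has codimension $\varphi(n)\geq 2$.

In all cases $X'=U\times\Aa^{d-\dim U}\to X=X'/\langle g\rangle$ is quasi-\'etale, and $v$ induces a rank one foliation $\Ff$ on $X$. Let $x$ be the image of the origin. By (F3), $K_{\Ff}$ has index $n$ at $x$. There is a monomial $f$ for which $vf/f$ is a non-zero constant. So $\deg_\nu v\leq 0$ for all $\nu$, and $\Ff$ is lc. As $v$ vanishes at the origin, $\mld(X\ni x,\Ff)=0$ by Proposition~\ref{prop:singular}.
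\end{ex}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take Example~\ref{ex:cone} with $e=1$, and put $s=\min\{r,d-2\}$. Let $\xi$ be the Euler vector field of the cone $T_0$; it vanishes only at the vertex. Let $\Ff'$ be freely generated by
$$\partial_z,\ \partial_{u_1},\dots,\partial_{u_{s-1}},\qquad\text{together with }\xi\text{ if }r=d-1.$$
This is a $G$-invariant foliation of rank $r$, so it descends to a foliation $\Ff$ on $X$. The wedge product $\theta$ of the generators has character $\chi^{-1}$. By (F3), $K_{\Ff}$ has index $n$ at $x$.

The group $G$ acts freely on the resolution $Y'=\Aa^1\times\widetilde T_0\times\Aa^{d-3}$ of $X'$. So every divisor over $X'$ is unramified over $X$, and we may compute discrepancies and log discrepancies on $X'$.

Let $\nu=\ord_{E'}$ for a divisor $E'$ over $X'$. Evaluate $\theta$ on
$$\frac{dz}{z}\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_{s-1}}{u_{s-1}},$$
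with a further factor $df/f$ if $r=d-1$, where $f\neq 0$ is homogeneous of positive degree on $T_0$. This gives
$$A(E')\geq\nu(z)+\nu(u_1)+\dots+\nu(u_{s-1}).$$
So $\Ff$ is lc, and $A(E')\geq s$ if $E'$ has centre $x'$.

Now let $E'$ be the exceptional divisor of the blow-up of the curve $\{0\}\times Z\times\{0\}\subset Y'$. It has centre $x'$. The vector fields $z\partial_z$, $u_i\partial_{u_i}$, and $\xi$ preserve the ideal of this curve, so they have non-negative degree along $E'$. Thus $\theta$ has degree at least $-s$, and $A(E')\leq s$. Hence $\mld(X\ni x,\Ff)=s$.

Finally, if $r\leq d-2$, then $\theta$ takes the value $1$ on the regular form $dz\wedge du_1\wedge\dots\wedge du_{r-1}$. So $\theta$ does not vanish along any divisor over $X'$, and $\Ff$ is canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
An admissible rank one germ with non-negative minimal log discrepancy is covered by one of Propositions~\ref{prop:singular}, \ref{prop:regular}, and~\ref{prop:small}. So its minimal log discrepancy lies in $M(\Gamma)$.

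Conversely, $0$ occurs by Example~\ref{ex:toric}. Given $(1-\gamma_1-\dots-\gamma_k)/e\in M(\Gamma)$, let $\mu_e$ act on $\Aa^d$ with weights $(1,1,0,\dots,0)$, and call the first two coordinates $z$ and $y$. The vector field $\partial_z$ and the boundary $\sum_j\gamma_j\{z=jy\}$ define a germ on the quotient. By Proposition~\ref{prop:regular}, it has the required minimal log discrepancy. The ACC for $M(\Gamma)$ was noted after (F6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(1) In the situations of Propositions~\ref{prop:singular} and~\ref{prop:small}, the index is bounded in terms of $d$ and $\Gamma$. So assume that $K_{\Ff}$ is $\Q$-Cartier and that $x$ is regular, and use Proposition~\ref{prop:regular}.

If $a=0$, then $b=1$. If $a>0$ and $X$ has rational singularities, then $e=n$, so $1-b=na$ and $n\leq 1/a$. In both cases $1-b=na$, and $b$ lies in a finite set depending only on $a$. By (F6), the coefficients of $B$ lie in a finite subset of $\Gamma$ depending only on $a$ and $\Gamma$. Let $m$ be a common denominator of this subset and of $a$. Then $mB$ is integral and $n$ divides $m(1-b)=n\cdot ma$. So $m(K_{\Ff}+B)$ is Cartier at $x$.

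(2) Write $a=(1-\gamma_1-\dots-\gamma_k)/e$, and take Example~\ref{ex:cone} with $n$ any multiple of $e$. Since $G$ acts faithfully on $T_0$, there is a non-zero function $y$ on $T_0$ of character $\chi$ vanishing at the vertex. The vector field $\partial_z$ and the $G$-invariant divisor $\sum_j\gamma_j\{z=jy\}$ define a germ $(X\ni x,\Ff,B)$ with $B\in\Gamma$ and $K_{\Ff}$ of index $n$.

For this germ $b=\sum\gamma_j<1$, and the integer defined in \eqref{eq:e} is $|H|=e$. By Proposition~\ref{prop:regular}, the minimal log discrepancy is $a$. By the same proposition, if $m(K_{\Ff}+B)$ is Cartier at $x$, then $n$ divides the positive integer $m(1-b)$. So $m\geq n$, and $n$ is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
In (1), the point $x$ is singular, since a regular point has minimal log discrepancy $1/e>0$. So the bound follows from Proposition~\ref{prop:singular}, and Example~\ref{ex:toric} shows that every allowed value occurs. Part (2) is Proposition~\ref{prop:free}.
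\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BFQ79]{BFQ79} P.~Baum, W.~Fulton, and G.~Quart, \emph{Lefschetz--Riemann--Roch for singular varieties}, Acta Math. \textbf{143} (1979), 193--211.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BM16]{BM16} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Simons Symp., Springer, 2016, 21--51.

\bibitem[CS20]{CS20} P.~Cascini and C.~Spicer, \emph{On the MMP for rank one foliations on threefolds}, arXiv:2012.11433.

\bibitem[Che23]{Che23} Y.-A.~Chen, \emph{Log canonical foliation singularities on surfaces}, Math. Nachr. \textbf{296} (2023).

\bibitem[Kaw15]{Kaw15} M.~Kawakita, \emph{The index of a threefold canonical singularity}, Amer. J. Math. \textbf{137} (2015), 271--280.

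\bibitem[Kol08]{Kol08} J.~Koll\'ar, \emph{Exercises in the birational geometry of algebraic varieties}, arXiv:0809.2579.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[LF26]{LF26} \emph{On log canonical locally free foliations: local characterisation and relative resolution}, preprint, arXiv:2612.13506.

\bibitem[LLM23]{LLM23} J.~Liu, Y.~Luo, and F.~Meng, \emph{On global ACC for foliated threefolds}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[LMX24]{LMX24} J.~Liu, F.~Meng, and L.~Xie, \emph{Complements, index theorem, and minimal log discrepancies of foliated surface singularities}, Eur. J. Math. \textbf{10} (2024).

\bibitem[LQ26]{LQ26} J.~Liu and S.~Qin, \emph{Shokurov's global index conjecture for threefold foliations}, arXiv preprint, May 2026.

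\bibitem[MP13]{MP13} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[Sei66]{Sei66} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem[Sei67]{Sei67} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\end{thebibliography}

\end{document}
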